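\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\DeclareMathOperator{\Log}{Log}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title[The number of non-associates in a full module]{Modules with a prescribed number of non-associates and sharp bounds for families of solutions of norm form equations}
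\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bbK$ be a number field of degree $r \geq 3$. Voutier proved that a full module in $\bbK$ can contain arbitrarily many non-associates of norm $1$. We show that every positive integer is the exact number of such non-associates for some full module in $\bbK$.

We then prove that a module containing $1$ and of index $I$ in the ring of integers has at most $C(r)I^{r-2}$ of them, and at most $C(r)I^{r/2-1}$ if $\bbK$ is a CM field. These are the true orders of growth for totally real fields and for CM fields, respectively, whenever Leopoldt's conjecture holds at one prime, and so for all abelian fields. In every field the maximal number grows like at least a power of $I$.

Finally, the known upper bound by an index of unit groups has the optimal exponent in every field that is not totally real. In every field, without any hypothesis, either that bound or ours has the optimal exponent.
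\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-associates}
Throughout, $\bbK$ is a number field of degree $r \geq 3$, with ring of integers $\cO_{\bbK}$, discriminant $D_{\bbK}$ and unit rank $\rho$. We write $\cU_{\bbK}$ for its group of units of norm $1$. This group can be generated by $r$ elements.

\begin{definition}
A {\it full module} is a finitely generated subgroup $\cM \subset \bbK$ of rank $r$. Its {\it ring of coefficients} is the order $\cO_{\cM}=\{ \al \in \bbK : \al\cM \subseteq \cM \}$, and we put $\cU_{\cM}=\cU_{\bbK} \cap \cO_{\cM}$. Elements of $\cM$ in the same orbit of $\cU_{\cM}$ are {\it associates}. We let $\nu(\cM)$ be the number of orbits made up of elements of norm $1$.
\end{definition}

The number $\nu(\cM)$ is finite \cite[Chapter~2]{BS}. Voutier \cite[Theorem~1]{V2} proved that it is unbounded as $\cM$ varies in any given field of degree at least $3$, and he asked how it depends on $\cM$. We first find all the values that it takes, and then how fast it can grow.

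\begin{definition}
A full module $\cM$ is {\it normalised} if $1 \in \cM \subseteq \cO_{\bbK}$. For such a module, put
$$
I(\cM)=[\cO_{\bbK}:\cM] \quad \mbox{and} \quad J(\cM)=[\cU_{\bbK}:\cU_{\cM}].
$$
For $X \geq 1$, let $\nu_{\bbK}(X)$ be the maximum of $\nu(\cM)$ over the normalised modules with $I(\cM) \leq X$.
\end{definition}

As explained in Section~\ref{sect:nf}, these are the modules that arise from integral norm forms representing $1$.

\begin{theorem}
\label{thm:exact}
For every number field $\bbK$ of degree at least $3$ and every positive integer $N$, there are infinitely many pairwise non-proportional normalised modules $\cM \subset \bbK$ with $\nu(\cM)=N$.
\end{theorem}

The upper bounds of Voutier \cite{V1}, Gy\H{o}ry \cite{Gy} and Evertse and Gy\H{o}ry \cite{EG} involve indices of unit groups. In our setting the relevant bound is
\begin{equation}
\label{eq:old}
\nu(\cM) \leq J(\cM),
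\end{equation}
and $J(\cM)$ can be of order $I(\cM)^{r-1}$. In the other direction, \cite{V2} gives $2^{N}$ non-associates in a module whose index has at least $N$ distinct prime factors. That lower bound is smaller than any fixed power of the index. We know of no later improvement of either bound.

\begin{theorem}
\label{thm:upper}
There is a constant $C(r)$, depending only on $r$, such that every normalised module $\cM \subset \bbK$ satisfies
$$
\nu(\cM) \leq C(r) \, I(\cM)^{r-2}.
$$
If $\bbK$ is a CM field, then $\nu(\cM) \leq C(r) \, I(\cM)^{r/2-1}$.
\end{theorem}

For a prime $p$, let $s_{p}$ be the dimension of the $\bbQ_{p}$-subspace of $\bbK \otimes \bbQ_{p}$ spanned by the $p$-adic logarithms of the units. Then $1 \leq s_{p} \leq \rho$, and Leopoldt's conjecture at $p$ asserts that $s_{p}=\rho$. Brumer \cite{Br} proved this when $\bbK/\bbQ$ is abelian, and Waldschmidt \cite{Wa} proved that $s_{p} \geq \rho/2$ for all fields. By ERH we mean the Riemann hypothesis for all Dedekind zeta functions.

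\begin{theorem}
\label{thm:lower}
Let $p$ be any prime. The following hold for $X \geq 1$, with implied constants depending on $\bbK$ and $p$.

\noindent
{\rm (i)} For every $\bbK$, we have $\nu_{\bbK}(X) \gg X^{s_{p}-1}+X^{(r-2)/(r-1)}$.

\noindent
{\rm (ii)} If $\bbK$ is a CM field, then $\nu_{\bbK}(X) \gg X^{s_{p}}$.

\noindent
{\rm (iii)} If $\bbK$ is a cubic field and ERH holds, then $\nu_{\bbK}(X) \gg X$.
\end{theorem}

In particular, $\nu_{\bbK}(X) \gg X^{1/2}+X^{(r-6)/4}$ in every field. Together, Theorems~\ref{thm:upper} and \ref{thm:lower} give the exact order of growth in the following cases.

\begin{corollary}
\label{cor:order}
Suppose that $\bbK$ satisfies Leopoldt's conjecture at some prime, as every abelian field does. Then
$$
\nu_{\bbK}(X) \asymp
\begin{cases}
X^{r-2} & \mbox{if $\bbK$ is totally real,} \\
X^{r/2-1} & \mbox{if $\bbK$ is a CM field.}
\end{cases}
$$
Under ERH, $\nu_{\bbK}(X) \asymp X$ for every cubic field.
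\end{corollary}

\begin{note}
Proofs have very recently been announced of ERH (see \cite{ERH}) and, by OpenAI, of the $p$-adic Schanuel conjecture (as reported in \cite{pS}). The latter implies Leopoldt's conjecture. Granting these, Corollary~\ref{cor:order} covers all totally real fields, all CM fields and all cubic fields. We have not checked those proofs and do not rely on them.
\end{note}

It is observed in \cite{V2} that some dependence on $J(\cM)$ is needed in \eqref{eq:old}. Our last theorem shows that, outside totally real fields, almost all of it is needed.

\begin{theorem}
\label{thm:unit}
Write $J=J(\cM)$ for a normalised module $\cM$. The constants below depend only on $\bbK$.

\noindent
{\rm (i)} If $\bbK$ is a CM field, then there are $\cM$ with $J$ arbitrarily large and $\nu(\cM) \gg J$.

\noindent
{\rm (ii)} If $\bbK$ is not a CM field, then $\nu(\cM) \ll J/\log (2J)$ for all $\cM$.

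\noindent
{\rm (iii)} Suppose that $s_{p} \leq r-2$ for all $p$, which is always so when $\bbK$ is not totally real. Then there are a constant $C$ and modules $\cM$ with $J$ arbitrarily large and
$$
\nu(\cM) \geq \frac{J}{(\log J)^{C\log\log\log J}}.
$$
\end{theorem}

Either $s_{p}=r-1$ for some $p$ and Theorem~\ref{thm:lower}(i) matches Theorem~\ref{thm:upper}, or else Theorem~\ref{thm:unit}(iii) applies. So the next statement needs no hypothesis.

\begin{corollary}
\label{cor:sharp}
Put $B(\cM)=\min \left\{ J(\cM), \, C(r)I(\cM)^{r-2} \right\}$. Then $\nu(\cM) \leq B(\cM)$ for all normalised modules, and every number field of degree at least $3$ contains a sequence of normalised modules along which $\nu(\cM) \rightarrow \infty$ and $\nu(\cM)=B(\cM)^{1-o(1)}$.
\end{corollary}

\begin{note}
Two ideas come from \cite{V2}: combining conditions at several primes by the Chinese Remainder Theorem (Lemma~2 there), and using the kernel of a linear form modulo an integer as the module (the end of Section~3 there).

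In Theorem~\ref{thm:upper}, counting residue classes one prime at a time gives the bound with an extra factor $\log\log I(\cM)$. We remove this factor with a sieve. If it is large, then the group of residue classes needs many generators, and so the units fill only a small part of it.
\end{note}

\subsection{Norm form equations}
\label{sect:nf}

Let $L(\bX)=\al_{1}X_{1}+\cdots+\al_{r}X_{r}$, where $\al_{1}, \ldots, \al_{r}$ is a basis of $\bbK$ over $\bbQ$. Suppose that $a \in \bbQ^{\times}$ and that
$$
F(\bX)=a\cN_{\bbK/\bbQ}(L(\bX))
$$
has integer coefficients. We call $F$ a {\it full norm form} of $\bbK$, with {\it discriminant} $D(F)=a^{2}\det \big( \al_{j}^{(i)} \big)^{2}$. Two integer solutions of $F(\bX)=1$ are in the same {\it family} if their images under $L$ are associates in $L(\bbZ^{r})$. Families were introduced for general norm forms by Schmidt \cite{S1}. For non-degenerate forms he bounded the number of solutions of $F(\bX)=1$ in terms of the degree alone \cite{S2}, and by \cite{V2} there is no such bound for the number of families of a full norm form.

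Suppose that $F(\bx_{0})=1$. For $\bx \in \bbZ^{r}$, the characteristic polynomial of $L(\bx)/L(\bx_{0})$ is $F(T\bx_{0}-\bx) \in \bbZ[T]$. Hence $\cM=L(\bx_{0})^{-1}L(\bbZ^{r})$ is normalised. We have $D(F)=I(\cM)^{2}D_{\bbK}$, and the number of families is $\nu(\cM)$. Conversely, a basis of any normalised module gives a full norm form with $a=1$. Our theorems therefore yield the following.

\begin{corollary}
\label{cor:forms}
For a full norm form $F$ of $\bbK$, the equation $F(\bX)=1$ has at most
$$
C(r) \left| D(F)/D_{\bbK} \right|^{(r-2)/2}
$$
families of solutions. For each $r \geq 3$ this is best possible up to the constant, even among the forms of any one real abelian field of degree $r$. In every field $\bbK$, each positive integer is the exact number of families for infinitely many inequivalent $F$.
\end{corollary}

We have not determined the order of $\nu_{\bbK}(X)$, even conditionally, for fields of degree at least $4$ that are neither totally real nor CM. The method of Theorem~\ref{thm:lower}(iii) would require an analogue of Artin's primitive root conjecture for tori of higher dimension. Is $\nu_{\bbK}(X) \asymp X^{r-2}$ whenever $\bbK$ has a real embedding?

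\section{Preliminary Lemmas to the Proof of Theorem~\ref{thm:exact}}

When $\bbK$ is a CM field, $\bbK^{+}$ denotes its maximal real subfield.

\begin{lemma}
\label{lem:unit}
If $\bbK$ is not a CM field, there is $\ep \in \cU_{\bbK}$ with $\bbQ(\ep^{n})=\bbK$ for all $n \geq 1$. If $\bbK$ is not a quartic CM field, there is $\ep \in \cU_{\bbK}$ such that $\ep^{n}$ has degree at least $3$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
The field $\bbK$ has at least $r/2$ infinite places and a proper subfield has at most $r/2$. Equality in both forces $\bbK$ to be a CM field. So in any other field the units of the proper subfields span finitely many proper subspaces of $\cU_{\bbK} \otimes \bbQ$, and we take $\ep$ outside these. For a CM field of degree at least $6$, apply this to $\bbK^{+}$.
\end{proof}

The following notation is used throughout the paper. For a prime $p$, put
$$
\cO_{p}=\cO_{\bbK} \otimes \bbZ_{p}, \qquad E=\cO_{p}/\bbZ_{p}, \qquad V_{p,j}=\bbZ_{p}^{\times} \left( 1+p^{j}\cO_{p} \right) \quad (j \geq 1).
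$$
So $E$ is a free $\bbZ_{p}$-module of rank $r-1$, and $V_{p,j}$ is the unit group of $\bbZ_{p}+p^{j}\cO_{p}$. For $x$ in a free $\bbZ_{p}$-module, $v(x)$ is the exponent of the largest power of $p$ dividing $x$. The logarithm is an isomorphism from $1+p^{j}\cO_{p}$ onto $p^{j}\cO_{p}$ for $j \geq 2$. It induces a homomorphism $\Log: V_{p,2} \rightarrow E$, trivial on $\bbZ_{p}^{\times}$, such that
\begin{equation}
\label{eq:log}
\Log x \in p^{j}E \iff x \in V_{p,j} \qquad (j \geq 2).
\end{equation}

\begin{definition}
A {\it local module} is a $\bbZ_{p}$-submodule $P \subseteq \cO_{p}$ of finite index containing $1$. We put
$$
R(P)=\{ x \in \cO_{p}: xP \subseteq P \} \quad \mbox{and} \quad \cS(P)=\left( P \cap \cO_{p}^{\times} \right)/R(P)^{\times}.
$$
\end{definition}

Note that $R(P) \subseteq P$ and that $R(P)^{\times}=R(P) \cap \cO_{p}^{\times}$.

\begin{lemma}
\label{lem:glue}
Let $P_{p}$ be a local module for each $p$ in a finite set $\cP$ of primes. Then $\cM=\{ x \in \cO_{\bbK}: x \in P_{p} \mbox{ for all $p \in \cP$} \}$ is normalised, of index $\prod [\cO_{p}:P_{p}]$. Every normalised module arises in this way, with $\cP$ the set of primes dividing $I(\cM)$. Moreover, $\nu(\cM)$ is the size of the image of $\cU_{\bbK} \cap \cM$ in $\prod_{p \in \cP} \cS(P_{p})$.
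\end{lemma}

\begin{proof}
The first two statements follow from the Chinese Remainder Theorem, which also shows that $\cM$ is dense in each $P_{p}$. Hence $\cO_{\cM}$ consists of the $x \in \cO_{\bbK}$ lying in every $R(P_{p})$. The elements of norm $1$ in $\cM$ are those of $\cU_{\bbK} \cap \cM$, and two of them are associates exactly when their quotient lies in every $R(P_{p})^{\times}$.
\end{proof}

We use local modules for which $\cS(P)$ is described by a single parameter.

\begin{lemma}
\label{lem:line}
Suppose that $1, \xi, \omega$ are part of a $\bbZ_{p}$-basis of $\cO_{p}$ and that $\xi^{2}-p^{c}\omega \in \bbZ_{p}+\bbZ_{p}\xi$. Let $h \geq \max(c,2)$ and $k \geq 2h+c$, and put $b=k-h-c$ and
$$
P=\bbZ_{p}+p^{h}\bbZ_{p}\xi+p^{k}\cO_{p}.
$$
Then $P \cap \cO_{p}^{\times}$ is the union of the sets $(1+t\xi)V_{p,k}$ with $t \in p^{h}\bbZ_{p}$. Each of these sets lies in one class of $\cS(P)$, and $t$ and $t'$ give the same class if and only if $t \equiv t' \bmod p^{b}$.
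\end{lemma}

\begin{proof}
The description of $P \cap \cO_{p}^{\times}$ is immediate, as is $\bbZ_{p}+p^{k}\cO_{p} \subseteq R(P)$. For $y \in p^{h}\bbZ_{p}$, we have $y\xi \in R(P)$ if and only if $yp^{h}\xi^{2} \in P$, that is, $v(y)+h+c \geq k$. Since $b \geq h$,
$$
R(P)=\bbZ_{p}+p^{b}\bbZ_{p}\xi+p^{k}\cO_{p}.
$$

If $t$ and $t'$ give the same class, then $1+t\xi \equiv z(1+t'\xi) \bmod p^{b}\cO_{p}$ with $z \in \bbZ_{p}$. Comparing coordinates gives $t \equiv t' \bmod p^{b}$. Conversely, let $y=t-t' \in p^{b}\bbZ_{p}$. Then
$$
\frac{1+t\xi}{1+t'\xi}=1+y\xi-yt'\xi^{2}+\frac{y(t')^{2}\xi^{3}}{1+t'\xi}.
$$
The third term is in $R(P)$ because $b+h+c=k$, and the fourth because $b+2h \geq k$.
\end{proof}

The next lemma is the main step. The point is that raising $k$ by one multiplies the number of classes containing a global unit by either $1$ or $p$.

\begin{lemma}
\label{lem:prime-power}
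Suppose that $\bbK$ is not a quartic CM field. Let $G \subseteq V_{p,2}$ be a subgroup of finite index in $\cU_{\bbK}$ and let $e \geq 1$. For each sufficiently large $h$, there are $k \geq h$ and a local module $P$ with
$$
\bbZ_{p}+p^{k}\cO_{p} \subseteq P \subseteq \bbZ_{p}+p^{h}\cO_{p}
$$
such that exactly $p^{e}$ classes of $\cS(P)$ meet $G$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\bbZ_{p}$-span of $\Log G$, let $\Lambda'=E \cap \bbQ_{p}\Lambda$, and let $\pi$ be the projection from $E$ onto the free module $E/\Lambda'$.

By Lemma~\ref{lem:unit}, there is $\ep \in G \cap (1+p^{2}\cO_{p})$ of degree at least $3$. Put $\lambda=\log \ep$. Since $\ep \in \bbQ_{p}[\lambda]$, the elements $1, \lambda, \lambda^{2}$ are linearly independent over $\bbQ_{p}$. Let $1, \xi$ be a basis of $\cO_{p} \cap (\bbQ_{p}+\bbQ_{p}\lambda)$. Then $\xi^{2} \not\in \bbQ_{p}+\bbQ_{p}\xi$, so there are $\omega$ and $c$ as in Lemma~\ref{lem:line}.

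The image of $\xi$ in $E$ lies in $\Lambda'$. Therefore the power series
$$
f(t)=\pi \left( \Log (1+t\xi) \right) \qquad \left( t \in p^{2}\bbZ_{p} \right)
$$
has no constant or linear term. Either $f=0$, or there are integers $m \geq 2$ and $c'$ with $v(f(t))=mv(t)+c'$ for all $t$ near $0$. Take $h \geq \max(c,2)$ so large that this holds on $p^{h}\bbZ_{p}$ and that $p^{h}\Lambda' \subseteq \Lambda$. For $k \geq 2h+c$, let $P$ be as in Lemma~\ref{lem:line}.

Let $t \in p^{h}\bbZ_{p}$. By \eqref{eq:log}, the set $(1+t\xi)V_{p,k}$ meets $G$ if and only if
$$
\Log (1+t\xi) \in \Log G+p^{k}E=\Lambda+p^{k}E.
$$
The left-hand side is in $p^{h}E$, and $\Lambda' \cap p^{h}E=p^{h}\Lambda' \subseteq \Lambda$. So we may replace $\Lambda$ by $\Lambda'$, and the condition becomes $v(f(t)) \geq k$. This says that $v(t) \geq a(k)$, where $a(k)=h$ if $f=0$, and
$$
a(k)=\max \left( h, \lceil (k-c')/m \rceil \right)
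$$
otherwise. By Lemma~\ref{lem:line}, the number of classes meeting $G$ is $p^{\max(0,d(k))}$, where $d(k)=k-h-c-a(k)$.

Now $d(2h+c) \leq 0$ and $d(k+1)-d(k) \in \{0,1\}$. Also $d(k) \rightarrow \infty$, since $m \geq 2$. Hence $d(k)=e$ for some $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

If $\cM$ and $\sigma\cM$ are both normalised, then $\sigma$ is a unit and the two modules have the same index. So it is enough to find modules of arbitrarily large index with $\nu(\cM)=N$. For $N=1$, any order will do. Let $N>1$.

Suppose first that $\bbK$ is not a quartic CM field. Write $N=\prod p^{e_{p}}$ and let $G$ be the group of $u \in \cU_{\bbK}$ lying in $V_{p,2}$ for every $p \mid N$. Fix a large $h \geq 2$. For each $p \mid N$, apply Lemma~\ref{lem:prime-power} to $G$ and $e_{p}$ to obtain $k_{p}$ and $P_{p}$. Let $\cM$ be the module given by Lemma~\ref{lem:glue}. Its index is at least $2^{h}$.

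We have $\cU_{\bbK} \cap \cM \subseteq G$, so $\nu(\cM) \leq \prod p^{e_{p}}=N$. Conversely, choose for each $p \mid N$ a class of $\cS(P_{p})$ containing some $u_{p} \in G$. By \eqref{eq:log}, $G/(G \cap V_{p,k_{p}})$ is a finite $p$-group. These quotients have coprime orders, so there is $u \in G$ with $u \in u_{p}V_{p,k_{p}}$ for all $p \mid N$. This $u$ lies in $\cM$ and in all the chosen classes. Hence $\nu(\cM)=N$.

Now let $\bbK$ be a quartic CM field. Let $\ep>1$ be the fundamental unit of $\bbK^{+}$, with conjugate $\ep'=\pm\ep^{-1}$, and let $R_{j}$ be the order $\bbZ+\bbZ\ep^{j}$. If $j$ is large and $0<t<j$, then $0<|\ep^{t}-(\ep')^{t}|<|\ep^{j}-(\ep')^{j}|$, so $\ep^{t} \not\in R_{j}$. Thus $R_{j}^{\times}=\pm\ep^{j\bbZ}$. Take a non-zero $\omega \in 3\cO_{\bbK}$ with $\overline{\omega}=-\omega$ and put
$$
\cM=R_{j}+R_{jN}\,\omega.
$$

If $u=x+y\omega \in \cM$ is a unit, then $\zeta=u/\overline{u}$ is a root of unity and $\zeta-1=2y\omega/\overline{u} \in 3\cO_{\bbK}$. All conjugates of $\zeta-1$ have absolute value at most $2$, so $\zeta=1$ and $y=0$. Hence $\cU_{\bbK} \cap \cM=R_{j}^{\times}$. An element of this group preserves $\cM$ exactly when it lies in $R_{jN}$. Therefore $\nu(\cM)=[R_{j}^{\times}:R_{jN}^{\times}]=N$, and $I(\cM) \rightarrow \infty$ with $j$. This proves Theorem~\ref{thm:exact}.

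\section{Preliminary Lemmas to the Proof of Theorem~\ref{thm:upper}}

In this section and the next, implied constants depend only on $r$. Put $A_{p}=\cO_{\bbK}/p\cO_{\bbK}$.

\begin{lemma}
\label{lem:local}
Let $P$ be a local module of index $q>1$ in $\cO_{p}$. Then
$$
|\cS(P)| \leq q^{r-2}(1-1/p)^{-1}.
$$
If $p>\max(r,16)$ and $|\cS(P)|>q^{r-2}$, then the following also hold.

\noindent
{\rm (i)} Every prime ideal of $\bbK$ above $p$ has residue degree at least $2$.

\noindent
{\rm (ii)} Every character $\chi$ of $A_{p}^{\times}/\bbF_{p}^{\times}$ of prime order is well defined on $\cS(P)$, and takes any given value on at most $\frac{3}{4}|\cS(P)|$ classes.
\end{lemma}

\begin{proof}
Give $\cO_{p}$ its Haar measure of mass $1$, which is invariant under multiplication by units. Let $\delta \leq 1$ be the proportion of $P$ made up of units. The ring $R=R(P)$ contains $R_{0}=\bbZ_{p}+q\cO_{p}$, and $R_{0}^{\times}$ has measure $q^{1-r}(1-1/p)$. Hence
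$$
|\cS(P)|=\frac{\delta \, q^{r-2}}{(1-1/p)\,[R^{\times}:R_{0}^{\times}]},
$$
which gives the first claim. Under the further hypotheses it shows that $\delta>1-1/p$ and $R^{\times}=R_{0}^{\times}$.

(i) If some prime ideal above $p$ had residue field $\bbF_{p}$, then $P$ would map onto that field, since $1 \in P$. This would give $\delta \leq 1-1/p$.

(ii) As $R^{\times}=R_{0}^{\times}$ reduces into $\bbF_{p}^{\times}$, the character $\chi$ is well defined on $\cS(P)$.

Let $x \in R$. Each of the at most $r$ maximal ideals of $\cO_{p}$ contains at most one of $x, x+1, \ldots, x+r$. So one of these is a unit, and it follows that $R=R_{0}$. If $q'$ is the exponent of $\cO_{p}/P$, then $q'\cO_{p} \subseteq R=R_{0}$, so $q'=q$. Thus $\cO_{p}/P$ is cyclic, and $P=\{ x: \varphi(x) \equiv 0 \bmod q \}$ for some surjective linear map $\varphi: \cO_{p} \rightarrow \bbZ_{p}$.

The pairing $(a,x) \mapsto \varphi(ax) \bmod p$ on $A_{p}$ is non-degenerate. Indeed, if $\varphi(a\cO_{p}) \subseteq p\bbZ_{p}$, then $(q/p)a \in R=R_{0}$. So $a \in \bbZ_{p}+p\cO_{p}$, and the surjectivity of $\varphi$ gives $a \in p\cO_{p}$.

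Let $Y=\{ x \in A_{p}^{\times}: \varphi(x) \equiv 0 \bmod p \}$. The image of $P$ in $A_{p}$ is the kernel of $\varphi$ modulo $p$. So $|Y|=\delta p^{r-1}>(p-1)p^{r-2}$, and $\chi$ has the same distribution on $Y$ as on $\cS(P)$. For a non-trivial power $\psi$ of $\chi$ and $a \in A_{p}$, consider the Gauss sum
$$
g(a)=\sum_{x \in A_{p}^{\times}} \psi(x) \exp \left( 2\pi i\varphi(ax)/p \right).
$$
By non-degeneracy, $\sum_{a} |g(a)|^{2}=p^{r}|A_{p}^{\times}|$. Also $g(a)=\overline{\psi}(a)g(1)$ for $a \in A_{p}^{\times}$. Hence $|g(1)| \leq p^{r/2}$. Since $g(0)=0$,
$$
\Big| \sum_{x \in Y} \psi(x) \Big|=\frac{1}{p} \Big| \sum_{a \in \bbF_{p}} g(a) \Big| \leq (p-1)p^{r/2-1} \leq p^{1-r/2}|Y| \leq \frac{|Y|}{4}.
$$
If $\chi$ has order $\ell$, it therefore takes each value on a proportion at most $1/\ell+1/4 \leq 3/4$ of $Y$.
\end{proof}

Let $\Phi_{f}$ be the $f$-th cyclotomic polynomial.

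\begin{lemma}
\label{lem:sieve}
Let $\cB$ be a finite set of primes. For each $p \in \cB$, let $a_{p}$ be a positive integer divisible by $\Phi_{f}(p)$ for some $f$ with $2 \leq f \leq r$. Suppose that no prime divides $a_{p}$ for more than $t$ of the $p \in \cB$. Then
$$
\prod_{p \in \cB} (1-1/p)^{-1} \ll \log (t+2).
$$
\end{lemma}

\begin{proof}
Let $x \geq 2$. There are at most $(t+1)x^{1/2}$ primes $p \in \cB$ for which $pa_{p}$ has a prime factor up to $x^{1/2}$. For each of the others, some $p\Phi_{f}(p)$ has no such factor. The polynomial $T\Phi_{f}(T)$ has two distinct irreducible factors. So the upper bound sieve \cite[Theorem~2.2]{HR} shows that $n\Phi_{f}(n)$ is free of prime factors up to $x^{1/2}$ for only $O(x/\log^{2}x)$ positive integers $n \leq x$. Thus
$$
\left| \{ p \in \cB: p \leq x \} \right| \ll (t+1)x^{1/2}+x/\log^{2}x.
$$
By partial summation, the sum of $1/p$ over the $p \in \cB$ exceeding $(t+2)^{2}$ is $O(1)$. Mertens' theorem bounds the contribution of the remaining primes.
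\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

Let $I=I(\cM)$. For $p \mid I$, let $P_{p}$ be the local module of $\cM$, let $q_{p}$ be its index, and put $\cS_{p}=\cS(P_{p})$. Let $\cB$ be the set of $p \mid I$ with $p>\max(r,16)$ and $|\cS_{p}|>q_{p}^{r-2}$.

For $p \in \cB$, put $a_{p}=|A_{p}^{\times}/\bbF_{p}^{\times}|$. By Lemma~\ref{lem:local}(i), $a_{p}$ is divisible by $(p^{f}-1)/(p-1)$, and so by $\Phi_{f}(p)$, for some $2 \leq f \leq r$. Choose a prime $\ell$ for which $\cB_{\ell}=\{ p \in \cB: \ell \mid a_{p} \}$ is as large as possible, and put $t=|\cB_{\ell}|$. Lemmas~\ref{lem:local} and \ref{lem:sieve} give
\begin{equation}
\label{eq:product}
\prod_{p \mid I} |\cS_{p}| \ll I^{r-2}\log (t+2).
\end{equation}

For each $p \in \cB_{\ell}$, choose a character $\chi_{p}$ of $A_{p}^{\times}/\bbF_{p}^{\times}$ of order $\ell$. As $u$ runs over $\cU_{\bbK}$, the vectors $(\chi_{p}(u))_{p \in \cB_{\ell}}$ form a vector space over $\bbF_{\ell}$ of dimension at most $r$. So there is a set $\cB' \subseteq \cB_{\ell}$ of at most $r$ primes such that the values $\chi_{p}(u)$ with $p \in \cB'$ determine all the others.

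We now count the image of $\cU_{\bbK} \cap \cM$ in $\prod \cS_{p}$. Once the coordinates at the primes in $\cB'$ are chosen, Lemma~\ref{lem:local}(ii) leaves at most $\frac{3}{4}|\cS_{p}|$ choices at each $p \in \cB_{\ell} \setminus \cB'$. By Lemma~\ref{lem:glue} and \eqref{eq:product},
$$
\nu(\cM) \leq (3/4)^{t-r}\prod_{p \mid I} |\cS_{p}| \ll (3/4)^{t}\log (t+2) \, I^{r-2} \ll I^{r-2}.
$$

Now let $\bbK$ be a CM field. Write $\cO^{+}$ for the ring of integers of $\bbK^{+}$ and $\cU^{+} \subseteq \cU_{\bbK}$ for its unit group. The map $u \mapsto u/\overline{u}$ has kernel $\cU^{+}$ and its values are roots of unity in $\bbK$. So
\begin{equation}
\label{eq:cm}
[\cU_{\bbK}:\cU^{+}] \ll 1.
\end{equation}
Since $\cO_{\cM} \supseteq \bbZ+I\cO^{+}$, we get $\nu(\cM) \leq J(\cM) \ll |H|$, where $H$ is the image of $\cU^{+}$ in
$$
T=(\cO^{+}/I\cO^{+})^{\times}/(\bbZ/I\bbZ)^{\times}=\prod_{p \mid I} T_{p}.
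$$
Here
$$
|T_{p}|=q_{p}^{r/2-1}(1-1/p)^{-1}\prod_{\mathfrak{p} \mid p} \left( 1-1/\cN\mathfrak{p} \right),
$$
the product being over prime ideals of $\cO^{+}$. If $|T_{p}|>q_{p}^{r/2-1}$, then these ideals all have residue degree at least $2$, and $|T_{p}|$ is divisible by some $\Phi_{f}(p)$ with $2 \leq f \leq r$.

Apply Lemma~\ref{lem:sieve} to the set of such $p$, with $a_{p}=|T_{p}|$ and with $\ell$ and $t$ chosen as before. It gives $|T| \ll I^{r/2-1}\log (t+2)$. The group $T$ maps onto $(\bbZ/\ell\bbZ)^{t}$, while $H$ is generated by $r$ elements. So $[T:H] \geq 2^{t-r}$ and $|H| \ll I^{r/2-1}$. This proves Theorem~\ref{thm:upper}.

\section{Preliminary Lemmas to the Proofs of Theorems~\ref{thm:lower} and \ref{thm:unit}}

From now on, implied constants may depend on $\bbK$, and on $p$ when $p$ is fixed. Euler's function is written $\phi$.

\begin{definition}
Let $\varphi: \cO_{p} \rightarrow \bbZ_{p}$ be linear and surjective, and let $\omega_{1}, \ldots, \omega_{r}$ be a basis of $\cO_{\bbK}$. Put
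$$
\cM(\varphi,k)=\left\{ x \in \cO_{\bbK}: \varphi(x) \equiv 0 \bmod p^{k} \right\} \quad \mbox{and} \quad \Delta(\varphi)=\det \left( \varphi(\omega_{i}\omega_{j}) \right).
$$
\end{definition}

This module has index $p^{k}$ in $\cO_{\bbK}$. If it contains an element of $\cU_{\bbK}$, then dividing by that element normalises it without changing its index or $\nu$. So
\begin{equation}
\label{eq:hyper}
\nu_{\bbK} \left( p^{k} \right) \geq \nu \left( \cM(\varphi,k) \right).
\end{equation}
If $\varphi$ extends a surjection $\cO_{\bbK} \rightarrow \bbZ$, then $\Delta(\varphi) \neq 0$, because $\bbK$ is a field. The case $c=0$ of the next lemma is noted in \cite[Section~3]{V2}.

\begin{lemma}
\label{lem:ring}
If $c=v(\Delta(\varphi))$ is finite and $k \geq c$, then the ring of coefficients of $\cM(\varphi,k)$ is contained in $\bbZ+p^{k-c}\cO_{\bbK}$.
\end{lemma}

\begin{proof}
Let $x$ be in this ring. The map $y \mapsto \varphi(xy) \bmod p^{k}$ on $\cO_{\bbK}$ vanishes on $\cM(\varphi,k)$, so it equals $z\varphi \bmod p^{k}$ for some $z \in \bbZ$. Then $\varphi((x-z)\omega_{j}) \equiv 0 \bmod p^{k}$ for all $j$, and Cramer's rule gives $x-z \in p^{k-c}\cO_{\bbK}$.
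\end{proof}

\begin{lemma}
\label{lem:growth}
For a fixed subgroup $G$ of finite index in $\cU_{\bbK}$ and a fixed prime $p$, we have $[G:G \cap (\bbZ+p^{j}\cO_{\bbK})] \gg p^{js_{p}}$.
\end{lemma}

\begin{proof}
We may assume that $G \subseteq 1+p^{2}\cO_{p}$ and $j \geq 2$. The logarithms of the elements of $G$ have trace $0$, so their span meets $\bbQ_{p}$ trivially. Hence the $\bbZ_{p}$-span $\Lambda$ of $\Log G$ has rank $s_{p}$. By \eqref{eq:log}, the index is $[\Lambda:\Lambda \cap p^{j}E] \gg p^{js_{p}}$.
\end{proof}

The next lemma is proved by Hooley's method \cite{Ho}. Closely related results for units were obtained in this way by Roskam \cite{Ro} for quadratic fields and by Kitaoka \cite{Ki} for complex cubic fields.

\begin{lemma}
\label{lem:hooley}
Assume ERH and let $\bbK$ be a non-Galois cubic field. For all large $x$, there is a prime $p \in (x/2,x]$ with $A_{p} \cong \bbF_{p} \times \bbF_{p^{2}}$ such that the image of $\cU_{\bbK}$ in $A_{p}^{\times}/\bbF_{p}^{\times}$ has order $\gg p^{2}$.
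\end{lemma}

\begin{proof}
Let $\bbL$ be the Galois closure of $\bbK$ and let $\sigma$ generate ${\rm Gal}(\bbL/\bbK)$. Take $\ep \in \cU_{\bbK}$ of infinite order, with other conjugates $\ep'$ and $\ep''$. Put $\al_{1}=\ep$ and $\al_{-1}=\ep''/\ep'$. Neither is a root of unity, and $\sigma(\al_{e})=\al_{e}^{e}$ for $e=\pm 1$.

By Chebotarev's theorem, $\gg x/\log x$ primes $p \in (x/2,x]$ have $A_{p} \cong \bbF_{p} \times \bbF_{p^{2}}$. For such a prime, let $\mathfrak{p}$ be the ideal of $\bbK$ of norm $p$. It remains prime in $\bbL$, and $\sigma$ acts on the residue field $\bbF_{p^{2}}$ as the $p$-th power map. So $\al_{e}$ reduces into the subgroup of order $p-e$. Let $i_{e}(p)$ be the index in this subgroup of the group that it generates.

If $\ep^{n} \in \bbZ+p\cO_{\bbK}$ with $n \geq 1$, then the three conjugates of $\ep^{n}$ are congruent modulo $p$ and have product $1$. Thus $\al_{1}^{3n} \equiv \al_{-1}^{n} \equiv 1$, and so
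$$
n \geq \frac{p^{2}-1}{6 \, i_{1}(p) \, i_{-1}(p)}.
$$
It is therefore enough to find a constant $y$ and a prime $p$ for which no prime power $q>y$ divides $i_{1}(p)$ or $i_{-1}(p)$.

Fix $e$ and let $\bbE_{q}$ be the splitting field of $T^{q}-\al_{e}$ over $\bbL$. It is Galois over $\bbK$. Kummer theory gives $[\bbE_{q}:\bbK] \gg q\phi(q) \gg q^{2}$. Only primes dividing $qD_{\bbL}$ ramify in it, so $\log |D_{\bbE_{q}}| \ll [\bbE_{q}:\bbQ]\log q$.

If $q \mid i_{e}(p)$, then each root $\beta$ of $T^{q}-\al_{e}$ satisfies $\beta^{p} \equiv \beta^{e}$ modulo every prime above $\mathfrak{p}$. The roots of $T^{q}-\al_{e}^{e}$ are distinct modulo such a prime. So a Frobenius element above $\mathfrak{p}$ acts as $\sigma$ on $\bbL$ and sends each $\beta$ to $\beta^{e}$. At most one element of ${\rm Gal}(\bbE_{q}/\bbK)$ does this. Under ERH, the effective Chebotarev theorem \cite[Theorem~1.1]{LO} now bounds the number of our primes with $q \mid i_{e}(p)$ by
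$$
O \left( \frac{x}{q^{2}\log x}+x^{1/2}\log x \right).
$$
The sum over $y<q \leq x^{1/2}/\log^{3}x$ is $O(x/(y\log x)+x/\log^{2}x)$.

For prime powers with $x^{1/2}/\log^{3}x<q \leq x^{1/2}\log x$, we use only $p \equiv e \bmod q$. The Brun--Titchmarsh inequality and Mertens' theorem give $O(x\log\log x/\log^{2}x)$ primes in all.

Finally, if $i_{e}(p)>x^{1/2}\log x$, then $p$ divides the product of the non-zero integers $\cN_{\bbL/\bbQ}(\al_{e}^{n}-1)$ over $1 \leq n \leq 2x^{1/2}/\log x$. This product has $O(x/\log^{2}x)$ prime factors. Taking $y$ large enough, some prime survives for both values of $e$.
\end{proof}

We also need a version for split primes of a theorem of Prachar \cite{Pr}, as sharpened by Adleman, Pomerance and Rumely \cite{APR}. The counting argument is theirs.

\begin{lemma}
\label{lem:prachar}
There are arbitrarily large finite sets $\cP$ of odd primes that split completely in $\bbK$, each with a positive integer $d$, such that $p-1$ divides $d$ for all $p \in \cP$ and
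$$
\log d \ll \log |\cP| \, \log\log |\cP|.
$$
\end{lemma}

\begin{proof}
Let $\bbL$ be the Galois closure of $\bbK$. For large $y$, let $n$ be the product of the primes up to $y$ that do not divide $2D_{\bbL}$. Put $x=n^{C}$, where $C \geq 4$ is large in terms of $\bbL$.

The extension $\bbL(\zeta_{n})/\bbL$ has group $(\bbZ/n\bbZ)^{\times}$, and the conductors of its characters have norm at most $n^{[\bbL:\bbQ]}$. By a theorem of Thorner and Zaman \cite[Theorem~1.4]{TZ}, for each $a$ coprime to $n$ there are at least
$$
\frac{{\rm Li}(x)-\chi(a)\,{\rm Li}(x^{\beta})}{2\phi(n)}
$$
prime ideals of $\bbL$ whose norm is at most $x$ and congruent to $a$ modulo $n$. Here $\beta$ is a possible exceptional real zero, $\chi$ is the real character to which it belongs, and the term is omitted if there is no such zero.

If $\chi$ is trivial, then $\beta$ is a zero of the fixed function $\zeta_{\bbL}$ and the term is negligible. In that case, or if there is no exceptional zero, put $k=n$. Otherwise, obtain $k$ from $n$ by removing one prime factor of the conductor of $\chi$. Then, for each $e \mid k$, half of the classes $a \equiv 1 \bmod e$ have $\chi(a)=-1$.

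Let $\mathcal{Q}$ be the set of odd primes up to $x$ that split completely in $\bbL$. All but $O(x^{1/2})$ of the prime ideals counted above lie over $\mathcal{Q}$. So in every case, for each $e \mid k$, there are $\gg x/(\phi(e)\log x)$ primes $p \in \mathcal{Q}$ with $p \equiv 1 \bmod e$. Writing $\tau$ for the divisor function, we obtain
$$
\sum_{p \in \mathcal{Q}} \gcd(p-1,k)=\sum_{e \mid k} \phi(e) \left| \{ p \in \mathcal{Q}: p \equiv 1 \bmod e \} \right| \gg \frac{\tau(k)x}{\log x}.
$$

For each $p$, at least $x\gcd(p-1,k)/(2k)$ positive integers $m \leq x$ satisfy $k \mid m(p-1)$. There are at most $x^{2}/k$ possible values of these products. So some $d \leq x^{2}$ equals $m(p-1)$ for $\gg \tau(k)/\log x$ different primes $p \in \mathcal{Q}$. Let $\cP$ be the set of these primes. Since $\log x \ll y$ and $\log \tau(k) \gg y/\log y$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

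The function $\nu_{\bbK}$ is non-decreasing and at least $1$. So in (i) and (ii) it is enough to treat $X=p^{k}$ with $k$ large.

We begin with (ii). Let $\varphi: \cO_{\bbK} \rightarrow \bbZ$ be a linear surjection vanishing on $\cO^{+}$. Then $\cM=\cM(\varphi,k)$ is normalised and contains $\cU^{+}$. By \eqref{eq:cm} and Lemmas~\ref{lem:ring} and \ref{lem:growth},
\begin{equation}
\label{eq:cm-lower}
\nu(\cM) \geq [\cU^{+}:\cU^{+} \cap \cU_{\cM}] \gg J(\cM) \gg p^{ks_{p}}.
\end{equation}

For the first term in (i), fix a linear surjection $\varphi_{0}: \cO_{\bbK} \rightarrow \bbZ$ with $\varphi_{0}(1)=0$. Put $c=v(\Delta(\varphi_{0}))$, $b=c+2$ and $G=\cU_{\bbK} \cap (1+p^{b}\cO_{\bbK})$. Let $W \subset G$ be a set of representatives for $G$ modulo $G \cap (\bbZ+p^{k-c}\cO_{\bbK})$. By Lemma~\ref{lem:growth}, $|W| \gg p^{ks_{p}}$.

Let $\varphi=\varphi_{0}+p^{b}\psi$, with $\psi$ chosen at random from ${\rm Hom}(\cO_{p},\bbZ_{p})$ according to Haar measure. Every such $\varphi$ is surjective and has $v(\Delta(\varphi))=c$. For $u \in W$, the value $\varphi(u)$ is uniformly distributed on $p^{b}\bbZ_{p}$, so $u \in \cM(\varphi,k)$ with probability $p^{b-k}$. Hence some $\cM(\varphi,k)$ contains at least $p^{b-k}|W|$ elements of $W$. These are non-associates by Lemma~\ref{lem:ring}, and \eqref{eq:hyper} gives $\nu_{\bbK}(p^{k}) \gg p^{k(s_{p}-1)}$.

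For the second term in (i), we may assume by (ii) that $\bbK$ is not a CM field. By Lemma~\ref{lem:unit}, there is $\ep \in \cU_{\bbK} \cap (1+p^{2}\cO_{\bbK})$ generating $\bbK$. Put $\lambda=\log \ep$. Since $\ep \in \bbQ_{p}[\lambda]$, the elements $1, \lambda, \ldots, \lambda^{r-1}$ form a basis of $\bbK \otimes \bbQ_{p}$.

Let $\varphi: \cO_{p} \rightarrow \bbZ_{p}$ be a linear surjection vanishing on $1, \lambda, \ldots, \lambda^{r-2}$. The matrix $(\varphi(\lambda^{i+j}))_{0 \leq i,j<r}$ is zero above its antidiagonal and non-zero on it, so $\Delta(\varphi) \neq 0$. For $t \in \bbZ$,
$$
\varphi \left( \ep^{t} \right)=\sum_{j \geq r-1} t^{j}\varphi \left( \lambda^{j}/j! \right) \in t^{r-1}\bbZ_{p}.
$$
So $\cM=\cM(\varphi,k)$ contains $\ep^{t}$ whenever $v(t) \geq k/(r-1)$. On the other hand, $\ep^{t} \in \cU_{\cM}$ implies $v(t) \geq k-O(1)$, by Lemma~\ref{lem:ring} and \eqref{eq:log}. Thus $\nu(\cM) \gg p^{k-k/(r-1)}$, which completes the proof of (i).

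In (iii), a Galois cubic field has $s_{p}=2$ by Brumer's theorem, and (i) applies. Otherwise, fix a linear surjection $\varphi_{0}: \cO_{\bbK} \rightarrow \bbZ$. For large $X$, take $p \in (X/2,X]$ from Lemma~\ref{lem:hooley}, so that $p \nmid \Delta(\varphi_{0})$. Let $H$ be the image of $\cU_{\bbK}$ in the group $T=A_{p}^{\times}/\bbF_{p}^{\times}$, which has order $p^{2}-1$.

The kernel of $\varphi_{0}$ in $A_{p}$ is a plane. It contains neither of the ideals $\bbF_{p} \times 0$ and $0 \times \bbF_{p^{2}}$, since $p \nmid \Delta(\varphi_{0})$. So only one of its $p+1$ lines consists of non-units, and the others form a set $Z \subset T$ of size $p$. Averaging over $\gamma \in T$, we find $\gamma$ with
$$
|\gamma H \cap Z| \geq |H|\,|Z|/|T| \gg p.
$$
Lift $\gamma$ to $\cO_{p}^{\times}$ and put $\varphi(x)=\varphi_{0}(\gamma x)$. Then $v(\Delta(\varphi))=0$, so by Lemma~\ref{lem:ring} units with different images in $T$ are not associates in $\cM(\varphi,1)$. Hence $\nu_{\bbK}(X) \geq \nu(\cM(\varphi,1)) \gg p \gg X$. This proves Theorem~\ref{thm:lower}.

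\section{Proof of Theorem~\ref{thm:unit}}

Part (i) is contained in \eqref{eq:cm-lower}, and it implies (iii) for CM fields. So we assume from now on that $\bbK$ is not a CM field, and take $\ep$ as in the first part of Lemma~\ref{lem:unit}.

(ii) No quotient of two distinct conjugates of $\ep$ is a root of unity. So for each non-zero linear map $\varphi: \bbK \rightarrow \bbQ$, the sequence $\varphi(\ep^{t})$ is a non-zero, non-degenerate linear recurrence of order at most $r$. By Schmidt's theorem \cite{S3}, such a sequence has fewer than $z$ zeros, for an integer $z$ depending only on $r$. Therefore any $z$ distinct powers of $\ep$ span $\bbK$ over $\bbQ$.

Put $T=\lceil zJ/\nu(\cM) \rceil$. The module $\cM$ contains exactly $\nu(\cM)$ of the $J$ cosets of $\cU_{\cM}$ in $\cU_{\bbK}$. Averaging over all the cosets, we find $u \in \cU_{\bbK}$ such that $u\ep^{t} \in \cM$ for at least $z$ integers $t$ with $0 \leq t<T$. So $u^{-1}\cM$ contains $r$ linearly independent powers $\ep^{t}$ in this range. The determinant formed from their conjugates is at most $e^{O(T)}$ in absolute value, and hence $I(\cM) \leq e^{O(T)}$.

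Every element of $\cU_{\bbK}$ congruent to $1$ modulo $I(\cM)$ lies in $\cU_{\cM}$, so $J \leq I(\cM)^{r}$. Thus $\log (2J) \ll T \ll J/\nu(\cM)$, as required.

(iii) Take $\cP$ and $d$ from Lemma~\ref{lem:prachar} and let $G$ be the group of $d$-th powers in $\cU_{\bbK}$. Its index is at most $d^{r}$. We construct a module that contains all of $G$, although few elements of $G$ preserve it.

Let $p \in \cP$ and identify $\cO_{p}$ with $\bbZ_{p}^{r}$. Since $p-1$ divides $d$, the coordinates $g_{1}, \ldots, g_{r}$ of any $g \in G$ lie in $1+p\bbZ_{p}$. As $s_{p} \leq r-2$, there are $\gamma_{1}, \ldots, \gamma_{r} \in \bbZ_{p}$, not all divisible by $p$, with
\begin{equation}
\label{eq:tangent}
\sum_{i} \gamma_{i}=0 \quad \mbox{and} \quad \sum_{i} \gamma_{i}\log g_{i}=0 \quad \mbox{for all $g \in G$.}
\end{equation}
We may suppose that $\gamma_{1}$ is a unit. Put $\varphi(x)=\sum \gamma_{i}x_{i}$. The powers of $\ep^{d}$ span $\bbK$, so $k=\min_{g \in G} v(\varphi(g))$ is finite. The local module
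$$
P_{p}=\left\{ x \in \cO_{p}: \varphi(x) \equiv 0 \bmod p^{k} \right\}
$$
contains $G$.

We claim that $G \not\subseteq R(P_{p})$. Suppose that $g \in G \cap R(P_{p})$. As in Lemma~\ref{lem:ring}, there is an integer $a$ with $\gamma_{i}(g_{i}-a) \equiv 0 \bmod p^{k}$ for all $i$. Taking $i=1$ gives $a \equiv g_{1} \bmod p^{k}$. So $\mu_{i}=\log (g_{i}/g_{1}) \in p\bbZ_{p}$ satisfies $v(\gamma_{i}\mu_{i}) \geq k$. By \eqref{eq:tangent},
$$
\varphi(g)=g_{1}\sum_{i} \gamma_{i} \left( \exp(\mu_{i})-1-\mu_{i} \right).
$$
Since $p$ is odd, $v(\exp(\mu)-1-\mu) \geq v(\mu)+1$ for $\mu \in p\bbZ_{p}$. Hence $v(\varphi(g)) \geq k+1$. An element of $G$ attaining the minimum $k$ therefore lies outside $R(P_{p})$, which proves the claim.

As $G \subseteq 1+p\cO_{p}$, the index of $G \cap R(P_{p})$ in $G$ is a power of $p$, and by the claim it is not $1$. Let $\cM$ be obtained from the $P_{p}$, $p \in \cP$, by Lemma~\ref{lem:glue}, and put $n=[G:G \cap \cU_{\cM}]$. Every $p \in \cP$ divides $n$. Since $G \subseteq \cM$,
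$$
2^{|\cP|} \leq n \leq \nu(\cM) \leq J \leq d^{r}n.
$$
So $J \rightarrow \infty$ with $|\cP|$, and $|\cP| \ll \log J$. Lemma~\ref{lem:prachar} now gives
$$
\log \frac{J}{\nu(\cM)} \leq r\log d \ll \log\log J \, \log\log\log J.
$$
This proves Theorem~\ref{thm:unit}.

\end{document}
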